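\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hidden sector clockwork: a gauge protected quintaxion at the Planck scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model independent axion of the heterotic string has a decay constant of $1.1\times10^{16}$~GeV, far too small for quintessence. We construct a hidden sector supergravity model in which QCD locks this axion to a Peccei-Quinn phase and the remaining light direction has a decay constant of $1.03\,M_P$. A finite gauge symmetry with universal Green-Schwarz anomalies protects this direction. We allow every gauge invariant operator, instantons included, and show that the lowest harmonic dominates all others by a factor $M_P/m$, where $m$ is the scale of the soft masses. Its height $m^9/M_P^5$ is that of the observed dark energy for $m\sim100$~TeV. The same condensates give the $\mu$ term and a dark matter QCD axion near $20\ \mu$eV. The model is an effective theory with 60 singlets; at least eleven are needed in any model of its type.
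\end{abstract}

When supersymmetry is broken in a hidden sector and transmitted by gravity, the soft masses $m$ bring a second scale with them. A singlet whose flat direction is lifted by a quartic superpotential condenses at
\begin{equation}\label{v}
v\sim\sqrt{mM_P},\qquad \epsilon\equiv v/M_P ,
\end{equation}
where $M_P=2.44\times10^{18}$~GeV. Such a condensate can break a Peccei-Quinn (PQ) symmetry at the scale of a dark matter axion and generate the Higgs mass parameter $\mu\sim v^2/M_P$ \cite{KN84,MSY}.

The heterotic string adds the model independent axion $\theta=a_{MI}/F_{MI}$, which couples universally to the gauge fields \cite{Witten}. Its shift symmetry is broken by gauge instantons and by wrapped fivebranes of action $S_0=2\pi/\alpha_{\rm GUT}$. Its decay constant is fixed \cite{CK,SW}:
\begin{equation}\label{FMI}
F_{MI}=\frac{M_P}{\sqrt2\,S_0}\simeq\frac{M_P}{222}=1.1\times10^{16}\ {\rm GeV}
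\qquad(\alpha_{\rm GUT}=1/25).
\end{equation}

Kim and Nilles proposed that this field is a ``quintaxion'', responsible for the dark energy $\rho_{DE}\simeq(2.2\ {\rm meV})^4$ \cite{KN03,Nilles}. In their model the QCD axion is the phase of a hidden squark condensate with $N_f$ flavors, and the quintaxion has the decay constant $F_q=6F_{MI}/|6-N_f|$. The proposal meets three difficulties. First, with (\ref{FMI}) it gives $F_q<0.03\,M_P$, and Ref.~\cite{KN09} has to assume a warped compactification that raises $F_{MI}$. Second, light hidden quarks do not suppress the potential when the squarks condense with $N_f$ below the number of colors $N$. The exact superpotential $W\propto(\Lambda^{3N-N_f}/\det QQ^c)^{1/(N-N_f)}$ \cite{ADS} depends on the hidden vacuum angle, and neither it nor its soft term contains a quark mass. Third, nothing controls the Planck suppressed operators and the fivebranes, which have to be negligible at the level of $10^{-120}M_P^4$.

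In this note we give a model that is free of all three difficulties. It keeps the value (\ref{FMI}), uses no hidden gauge dynamics, and assumes no global symmetry of the matter fields. It contains an integer $r\ge2$, and we shall derive
\begin{equation}\label{main}
V=\lambda^4\Big[1+\cos\frac{a_q}{F_q}+O\Big(\frac m{M_P}\Big)\Big],\qquad
F_q=\frac{5\cdot3^r}{16}\,F_{MI},\qquad
\lambda^4\sim\frac{m^9}{M_P^5}.
\end{equation}
For $r=6$ this gives $F_q=1.03\,M_P$.

Axion quintessence goes back to Ref.~\cite{Frieman}, and the problem of the small decay constants of string axions is discussed in \cite{Choi}. A decay constant can be enlarged by alignment \cite{KNP} or by clockwork \cite{clockwork}, and clockwork has been applied to dark energy \cite{Bordin}. Gauge symmetries have been used to protect field theoretic quintessence axions \cite{KN13,Qiu} and clockwork chains \cite{protected}. We borrow all these ideas, together with the observation of \cite{KN03} that the QCD potential selects the light direction.

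The obstacle to such an enhancement is that other allowed terms usually overwhelm the aligned one. Ref.~\cite{HLMRS} showed in toy models of instanton lattices that the weak gravity conjecture does not force this to happen. In the heterotic string, Andriot, Putti and Veissi\`ere recently reached $F_q\simeq0.4\,M_P$ with aligned worldsheet instantons \cite{APV}. All 55 candidates that they examined, however, contain classes of lower action that would lift the light direction unless their contributions vanish. Shiu, Tonioni and Tran find that axion dark energy generated by the instanton of the weak gravity conjecture needs a mass above about $100H_0$, in tension with simple quintessence \cite{STT}. Our new ingredient is a selection rule that controls all competing terms at once. We work in the four dimensional effective theory and do not construct a compactification.

Let us first see how large $F_q$ should be. Put $\xi=a_q/F_q$ and let the field start at rest. The equation of motion reads $d(R^3\dot a_q)/dt=-R^3V'$, with scale factor $R$. Since $H$ does not increase, $\int R^3dt\le R^3/3H$, and therefore $|\dot a_q|\le\lambda^4/(3HF_q)$. Consider a time at which $R=1$, $H=H_0$, and the field has energy density $\rho_q$ and density fraction $\Omega_q$. At earlier times $H^2\ge H_0^2[(1-\Omega_q)R^{-3}+\Omega_q]$. Using $1+w=\dot a_q^2/\rho_q$ and integrating $|\dot a_q|$, we find
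\begin{equation}\label{cosmo}
1+w\le\frac{\Omega_q}3\frac{M_P^2}{F_q^2}\frac{\lambda^8}{\rho_q^2},\qquad
|\Delta\xi|\le\frac13\frac{M_P^2}{F_q^2}\frac{\lambda^4}{\rho_q}\ln\frac1{1-\Omega_q}.
\end{equation}
As long as $|\xi|\le\pi/2$ we have $\rho_q\ge\lambda^4$. A field that starts at $|\xi|<\pi/2-0.41M_P^2/F_q^2$ therefore cannot leave this range before $\Omega_q$ has reached $0.7$, and it then has $1+w\le0.24M_P^2/F_q^2$. For $F_q=1.03\,M_P$ this guarantees $w<-0.77$ for $37\%$ of all initial angles. For $F_q\sim F_{MI}$, in contrast, the initial angle has to be tuned to an accuracy $e^{-O(M_P/F_q)}$ \cite{Choi}.

We make two assumptions. The first concerns the sector that breaks supersymmetry and fixes the dilaton and the other moduli. We take it to be neutral under the gauge symmetry introduced below and independent of $\theta$, so that in particular there is no hidden gaugino condensate.\footnote{Dilaton stabilization through the K\"ahler potential goes back to \cite{BD94}. As an existence proof in supergravity, take a nilpotent field $\Xi$ with $K=-\ln s+|\Xi|^2/u(s)$, $s=S+\bar S$, and $W=W_0+f\Xi$, in Planck units. Then $V=(|f|^2u-2|W_0|^2)/s$. A minimum of $u$ with the value $2|W_0/f|^2$ fixes $s$ in Minkowski space and leaves $\theta$ flat.} As in \cite{Nilles}, the vacuum energy at the true minimum is set to zero.

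The second assumption is that every gauge invariant operator is present. Its coefficient is of order one in Planck units, times $e^{-|p|S_0}$ if it depends on $\theta$ through $e^{ip\theta}$. No mass or condensate in the effective theory exceeds $v$, and a contribution to the vacuum energy costs a factor $m$ if it comes from $W$ and $m^2$ if it comes from $K$. An operator of degree $d$, that is, with $d$ chiral superfields or their conjugates, thus contributes at most
\begin{equation}\label{count}
\delta V_W\sim M_P^4\,\epsilon^{d+2}e^{-|p|S_0},\qquad
\delta V_K\sim M_P^4\,\epsilon^{d+4}e^{-|p|S_0}.
\end{equation}
Operators with further derivatives or gauge field strengths give less. As usual we count powers of $\epsilon$ and not numerical factors.

These rules exclude all small models. Take $n$ singlets that condense at the scale (\ref{v}), with $m\ge1$~TeV, and any abelian discrete gauge symmetry that is not an $R$ symmetry. Let $n-1$ quartic couplings with independent exponent vectors $n_b$ leave one PQ phase $\varphi$. Normalize the largest charge to one, and let $e$ be the exponent vector of the field that carries it. The QCD angle is $\theta+A\varphi$, with $A=6$ in the supersymmetric DFSZ model. On the valley $\theta=-A\varphi$, an invariant monomial with exponent vector $u$ and charge $h>0$ gives a cosine with $F_q\simeq AF_{MI}/h$. Instantons add no other periods, because the QCD angle is itself gauge invariant.

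By (\ref{count}), an invariant of nonzero charge and degree below 12 would give $\delta V\gtrsim M_P^4\epsilon^{15}>10^4\rho_{DE}$, so there must be none. Write $u=he+\sum_b\tau_bn_b$ with real $\tau_b$. For integers $k,l_b$, the vector $ku+\sum_bl_bn_b$ is invariant and has degree at most $h|k|+4\sum_b|t_b|$, where $t_b=k\tau_b+l_b$. The points $(k,t_b)$ form a lattice of unit covolume. The convex symmetric region $|t_b|<1$, $h|k|+4\sum_b|t_b|<12$ must contain none of them except the origin, since any other point in it would have $k\ne0$. By Minkowski's theorem its volume is at most $2^n$, which means
\begin{equation}\label{bound}
h\ \ge\int_{[0,1]^{n-1}}\!\!d^{n-1}t\,\Big(12-4\sum_bt_b\Big)_+
=\frac4{n!}\Big[3^n-(n-1)2^n+\binom{n-1}2\Big].
\end{equation}
The right side decreases with $n$. It equals $10$, $2.33$ and $0.055$ for $n=2$, $6$ and $10$. For $A\le6$, six singlets therefore give $F_q<3F_{MI}$, and ten give $F_q<M_P/2$.

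Let us now construct a model that succeeds. The hidden sector has four central singlets $X_1,X_2,X_3,Z$, nine chains $Y_{j,i}$ with $j=1,\dots,9$ and $i=1,\dots,r$, and two more fields $U_8,U_9$ at the ends of the last two chains. This makes $n=9r+6$ singlets. We write $Y_{j,0}\equiv X_1$ for $j\le7$ and $Y_{j,0}\equiv X_2$ for $j=8,9$. Omitting coefficients, the superpotential is
\begin{equation}\label{W4}
W_4=\frac1{M_P}\Big[Z^2\sum_{a=1}^3X_a^2+\sum_{j=1}^9\sum_{i=1}^rY_{j,i-1}Y_{j,i}^3+\sum_{j=8,9}U_j^2Y_{j,r}^2\Big].
\end{equation}
The observable sector is the supersymmetric standard model with right-handed neutrinos and one additional ${\bf5}+\overline{\bf5}$, made of triplets $T,T^c$ and doublets $L,L^c$. Besides the usual Yukawa couplings it has
\begin{equation}\label{Wmu}
W_\mu=\frac1{M_P}X_1X_2H_1H_2+X_3TT^c+ZLL^c+Z\nu^c\nu^c .
\end{equation}
The first term generates $\mu$. The additional fields get masses of order $v$ and preserve one loop unification. The $n-1$ terms of (\ref{W4}) leave a single continuous phase symmetry of the singlets, the PQ symmetry of Table~I.

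\begin{center}
Table I. {\it PQ charges and gauge transformations. Here $\eta=-(-1/3)^r$, and $x$ and $z$ are the angles by which $X_3$ and $Z$ are rotated.}
\vskip0.3cm
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cccc|}
\hline
 & $X_a$ & $Z$ & $Y_{j,i}$ & $U_j$\\
\hline
PQ & $1$ & $-1$ & $(-1/3)^i$ & $\eta$\\
\hline
\end{tabular}
\vskip0.2cm
\begin{tabular}{|c|cc|cc|cc|}
\hline
 & ${\bf10}$ & $\overline{\bf5},\nu^c$ & $H_1$ & $H_2$ & $T,T^c$ & $L,L^c$\\
\hline
PQ & $1/2$ & $1/2$ & $-1$ & $-1$ & $-1/2$ & $1/2$\\
angle & $-z/2$ & $x+z/2$ & $-x$ & $z$ & $-x/2$ & $-z/2$\\
\hline
\end{tabular}
\end{center}

The PQ symmetry is not imposed. We gauge instead the group $G$ of all phase rotations of the singlets that leave invariant each term of (\ref{W4}) and the two monomials
\begin{equation}\label{PO}
{\cal P}=X_1X_2ZX_3^*,\qquad
{\cal O}=U_8U_9\prod_{j=1}^7Y_{j,r-1}Y_{j,r}.
\end{equation}
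The operator ${\cal O}$ has degree 16 and PQ charge $16\eta\ne0$, so $G$ is finite. It acts on the observable fields as in Table~I, and this preserves (\ref{Wmu}) and the Yukawa couplings. The shifts of $z$ and $x$ by $2\pi$ are included in $G$. They act as matter parity and as a parity of $T,T^c$.

The anomalies with $SU(3)_c$, $SU(2)_L$ and hypercharge, the last in $SU(5)$ normalization, are
\begin{align}
A_3&=3(x-z)-x,\nonumber\\
A_2&=3(x-z)+(z-x)-z,\label{anom}\\
A_1&=3(x-z)+\tfrac35(z-x)-\tfrac35z-\tfrac25x .\nonumber
\end{align}
All three equal $2x-3z$. They are therefore cancelled by a single Green-Schwarz shift of $\theta$, as the heterotic string requires \cite{BD92}.\footnote{The mixed gravitational anomaly can be given the required value by pairs $\psi,\psi'$ of singlets that do not condense. Each pair has a parity of its own and a coupling $\Phi\psi\psi'$ to one of the hidden fields $\Phi$. A bilinear of such a pair transforms like a single field $\Phi$ or $\Phi^*$, or is neutral, so it cannot lower the degrees found below. Anomaly conditions nonlinear in the discrete charges do not constrain the low energy theory \cite{BD92}.} We choose the sign of $\theta$ so that $e^{i\theta}X_3^2Z^{*3}$ is gauge invariant. A PQ rotation has $x=-z=\varphi$, and all three gauge groups see the same angle
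\begin{equation}\label{thetabar}
\bar\theta=\theta+5\varphi .
\end{equation}

The choice of ${\cal O}$ can be understood as follows. With a single chain, the last field would have to be gauge invariant by itself and would acquire a Planckian tadpole. Spreading the operator over many chains raises its degree, but this is not yet sufficient. For the choice $\prod_jY_{j,r}$, the third harmonic $\prod_jY_{j,r-1}$ would have the same degree, and so on along the chains. The potential would then have wiggles of full height on the short scale $F_{MI}$. The fields $U_j$ remove these ties, and we obtain the following selection rule.

\begin{quote}
{\it Every $G$ invariant operator without $\theta$ dependence has PQ charge $16k\eta$ with integer $k$. Its degree is at least $16$ if $|k|=1$, and at least $18$ if $|k|\ge2$.}
\end{quote}

To prove this, note that an invariant operator is even under both parities. By Table~I its observable fields together transform like $X_3^aZ^b$ with integers $a,b$, and they have the same PQ charge as this monomial. After this replacement we have an invariant monomial of the singlets, in which a conjugate field counts with exponent $-1$. By the duality between lattices and groups of phases, its exponent vector is $k$ times that of ${\cal O}$ plus an integer combination of those of ${\cal P}$ and the terms of (\ref{W4}). This gives the charge. It also shows that the exponents of $U_8$ and $U_9$ have the parity of $k$.

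Let $k\ne0$, and conjugate the operator if necessary so that $k\eta=|k|3^{-r}$. Let $d_j$ be the number of its fields that belong to chain $j$, including $U_j$. Let $N_j$ be the sum of their exponents and $Q_j$ their total PQ charge. Set $e_j=2$ for $j\le7$ and $e_j=1$ for $j=8,9$, and define
\begin{equation}\label{tj}
s_j=d_j-Q_j+e_jk\eta .
\end{equation}
These numbers have three properties.

First, $s_j$ is an integer with the parity of $e_jk$. The expression $N_j-Q_j+e_jk\eta$ is linear in the exponent vector. It equals $e_j$ for ${\cal O}$, $4$ for each term of (\ref{W4}) that involves chain $j$, and $0$ for the other generators. Moreover $d_j-N_j$ is even.

Second, the charges in a chain are at most $1/3$ in modulus, so that
\begin{equation}\label{pos}
s_j\ge\tfrac23d_j+e_j|k|3^{-r}>0 .
\end{equation}

Third, the $d_0$ fields outside the chains carry the remaining charge $16k\eta-\sum_jQ_j$, and each of them carries at most one unit. Since $\sum_je_j=16$, the degree obeys
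\begin{equation}\label{sum}
d=d_0+\sum_jd_j\ \ge\ \sum_js_j .
\end{equation}

For $j\le7$ the number $s_j$ is positive and even, so $s_j\ge2$. For $j=8,9$ we have $s_j\ge1$. Together these give $d\ge16$. Suppose that $s_j=1$ for $j=8$ or $9$. Then $k$ is odd, so $U_j$ or $U_j^*$ occurs, and by (\ref{pos}) it is the only field from this chain. Thus $d_j=1$ and $|Q_j|=3^{-r}$, and (\ref{tj}) gives $|k|=1$. For $|k|\ge2$ we therefore have $s_j\ge2$ for all nine chains, and $d\ge18$. This completes the proof.

The rule extends to instantons. An invariant operator containing $e^{ip\theta}$ stays invariant when $e^{i\theta}$ is replaced by $X_3^{*2}Z^3$. The result has a harmonic number $k$ and degree $d+5|p|$. For $k\ne0$ it follows that $d\ge16-5|p|$. We shall find $\epsilon\simeq2\times10^{-7}$, so that $e^{-S_0}<\epsilon^7$ with a margin of about twenty orders of magnitude. Hence
\begin{equation}\label{inst}
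\epsilon^de^{-|p|S_0}\le\epsilon^{16+2|p|}\qquad(k\ne0),
\end{equation}
and no instanton competes with ${\cal O}$.

The gauge symmetry also explains the form of the superpotential. Terms of low degree must be PQ neutral, and together with the two parities this forbids all bare masses in the observable sector. In a singlet term with $k=0$, each chain carries an integer charge and an even power of $U_j$. Up to degree four, the deepest level of a chain can then appear only as $Y_{j,i}^3$ or $U_j^2Y_{j,r}^2$, and $Y_{j,i}^3$ must be completed by $Y_{j,i-1}$ or, for $i=1$, by some $X_a$. Finally, $G$ contains the sign change of any two of the $X_a$ together with the chains attached to them. This forbids $X_aZ$, the terms $X_aX_bZ^2$ with $a\ne b$, and the coupling of a chain to the wrong $X_a$. Thus (\ref{W4}) is the most general singlet superpotential through quartic order.

We still have to show that all the singlets can condense. Call them $\Phi_i$, and give all terms of (\ref{W4}) the same coefficient $y>0$. Let $D_i=\sum_b(n_b)_i$ be the total power of $\Phi_i$ in $W_4$, and consider
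\begin{equation}\label{V0}
V_0=\sum_i\Big|\frac{\partial W_4}{\partial\Phi_i}-m_i\Phi_i^*\Big|^2,\qquad m_i=\frac{yD_iv^2}{M_P}.
\end{equation}
When expanded, this is the $F$ term potential plus ordinary soft masses and $A$ terms. It vanishes at $\Phi_i=v$. For $\Phi_i=v(1+\rho_i+i\psi_i)$ its quadratic part is
\begin{equation}
\frac{y^2v^6}{M_P^2}\Big[\,|({\cal N}-2D)\rho|^2+|{\cal N}\psi|^2\Big],\qquad
{\cal N}=\sum_bn_bn_b^T,\quad D={\rm diag}(D_i).
\end{equation}
The kernel of ${\cal N}$ is the PQ direction.

The matrix ${\cal N}-2D$ has no kernel. A term $\Phi\Phi'^3$ contributes $\left(\begin{smallmatrix}-1&3\\3&3\end{smallmatrix}\right)$ to it, and a term $\Phi^2\Phi'^2$ contributes $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$. For a null vector, the rows of $X_3,U_8,U_9$ force the components of $Z,Y_{8,r},Y_{9,r}$ to vanish. The rows of the latter three fields express the components of the former three linearly through the rest. In the remaining square system, divide the rows of $Y_{1,r},\dots,Y_{7,r}$ by 3. Modulo 3 the matrix is then triangular, with diagonal entries $-7$, $-2$, $2$ and $1$, so its determinant is nonzero.

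The minimum is therefore nondegenerate apart from the PQ phase. It persists for an open set of couplings and soft terms, and under the PQ conserving corrections of higher order.\footnote{There are other minima, such as the origin. Rescaling the fields by $v$ and the coordinates by $1/m$ shows that the action for tunnelling to them scales as $v^2/m^2\sim10^{13}$.} All other hidden scalars have masses of order $m$. The PQ phase has the canonical field $a_h=F_h\varphi$, with
\begin{equation}\label{Fh}
F_h^2=2v^2\sum_iq_i^2\simeq2v^2\Big(4+\frac98\Big),\qquad F_h\simeq3.2\,v,
\end{equation}
where the $q_i$ are the PQ charges.

We can now compute the axion potential. All operators with $k=0$ respect the transformation
\begin{equation}
\varphi\to\varphi+c,\qquad\theta\to\theta-5c .
\end{equation}
By (\ref{thetabar}) it has no anomaly, so it is also respected by strong and electroweak instantons of every size. This direction is lifted only by operators with $k\ne0$. The largest is $\delta W=c_{\cal O}{\cal O}/M_P^{13}$ with its soft term $A_{\cal O}\delta W$. In the vacuum above $\partial_iW_4=m_i\Phi_i^*$, and first order perturbation theory gives a cosine of amplitude
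\begin{equation}\label{lambda}
\lambda^4=2\Big|c_{\cal O}\Big(A_{\cal O}+\sum_{i\in{\cal O}}m_i\Big)\Big|\frac{v^{16}}{M_P^{13}}
\equiv\kappa M_P^4\epsilon^{18}\sim\frac{m^9}{M_P^5}.
\end{equation}
Other operators with $|k|=1$ can only change $\kappa$ and the phase of the cosine.

By the selection rule and (\ref{count}), (\ref{inst}), all higher harmonics are smaller by at least $\epsilon^2\sim m/M_P$. Their slopes and curvatures are small as well. Since no charge exceeds one, $|k|\le3^r(d+5|p|)/16$, and the relative correction to $V''$ is of order $9^r\epsilon^2$. This is about $2\times10^{-8}$ for $r=6$ and remains negligible up to $r\simeq10$.

With constant phases absorbed in $\theta$ and $\varphi$, the potential is
\begin{equation}\label{pot}
V\simeq\chi\,[1-\cos(\theta+5\varphi)]+\lambda^4\,[1+\cos h\varphi],\qquad h=\frac{16}{3^r}.
\end{equation}
Here $\chi=(75.5\ {\rm MeV})^4$ is the topological susceptibility of QCD \cite{GHVV}, and only the position and curvature of the QCD minimum will matter. At the minimum of (\ref{pot}) the mass matrix of $(a_h,a_{MI})$ is
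\begin{equation}
M^2=\begin{pmatrix}\dfrac{25\chi+h^2\lambda^4}{F_h^2}&\dfrac{5\chi}{F_hF_{MI}}\\[3mm]
\dfrac{5\chi}{F_hF_{MI}}&\dfrac{\chi}{F_{MI}^2}\end{pmatrix},\qquad
\det M^2=\frac{h^2\chi\lambda^4}{F_h^2F_{MI}^2}.
\end{equation}
Since $\chi\gg\lambda^4$, the heavy state is the QCD axion, $a/F_a=\theta+5\varphi$, with
\begin{equation}\label{Fa}
F_a=\frac{F_hF_{MI}}{\sqrt{25F_{MI}^2+F_h^2}}\simeq0.64\,v,\qquad m_a^2=\frac\chi{F_a^2}.
\end{equation}
The light state moves along $\theta=-5\varphi$, where the kinetic term is $\frac12(25F_{MI}^2+F_h^2)(\partial\varphi)^2$. It is almost purely $a_{MI}$, and
\begin{equation}\label{Fq}
F_q=\frac{\sqrt{25F_{MI}^2+F_h^2}}h\simeq\frac{5\cdot3^r}{16}F_{MI},\qquad m_q^2=\frac{\lambda^4}{F_q^2}.
\end{equation}
This establishes (\ref{main}). In one period of the potential, $\theta$ winds about 228 times for $r=6$.

For $r=6$ there are 60 singlets and $F_q=2.5\times10^{18}$~GeV. In the range of initial angles found from (\ref{cosmo}), $\lambda^4$ lies between $\rho_{DE}/2$ and $\rho_{DE}$, so that $m_q=(1.4\mbox{--}2.0)\times10^{-33}$~eV. Both values lie within the $95\%$ ranges of the fit to DESI, CMB and Pantheon+ data \cite{Urena}, which are $\log_{10}(F_q/M_P)=-0.11^{+0.24}_{-0.22}$ and $\log_{10}(m_q/{\rm eV})=-32.69\pm0.18$, as quoted in \cite{STT}. For $r=7$ we get $F_q=3.1\,M_P$, and $48\%$ of all initial angles give $w<-0.97$.

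The strong CP problem is solved with ample accuracy. The largest Planck scale effects that displace $\bar\theta$ are instantons with $k=0$ and $p\ne0$. Their fields carry PQ charge $5p$, so $d\ge5|p|$ and $\delta V\lesssim M_P^4\epsilon^{14}\simeq10^{-20}\ {\rm GeV}^4$. The resulting shift of $\bar\theta$ is below $10^{-14}$.

The Planckian value of $F_q$ is also compatible with the lattice form of the weak gravity conjecture \cite{AMNV,HLMRS}. This requires a term of size $M_P^4e^{-S}$ with $S\le M_P|Q|$ at every site of the charge lattice, where $Q$ is the canonically normalized charge. In our model every site $(p,u)$, with $u$ the exponent vector of the singlets, is occupied, and
\begin{equation}
S\le|p|S_0+(|u|_1+4)\ln\frac1\epsilon,\qquad
|Q|^2=\frac{p^2}{F_{MI}^2}+\frac{|u|_2^2}{2v^2}.
\end{equation}
By (\ref{FMI}) the first term in $S$ is at most $M_P|Q|/\sqrt2$. The second is below $10^{-3}M_P|Q|$ if $u\ne0$. If $u=0$, the selection rule gives $|p|\ge4$, and the second term is below a tenth of the first. Hence $S<0.8\,M_P|Q|$ at every site. Along the valley the leading term nevertheless has $F_q\ln(M_P^4/\lambda^4)\simeq280\,M_P$, and there the conjecture is met by negligible high harmonics. This is the loophole noted in \cite{loophole}, here enforced by a gauge symmetry. It is the reason why the mass bound of \cite{STT} does not apply.

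The breaking of $G$ would produce domain walls, and the model contains stable heavy particles. We therefore assume that the singlets have condensed before the end of inflation, that the Hubble scale of inflation is below $m$, and that reheating is too mild to produce these particles or a significant density of superpartners. Both axions are then frozen until the QCD transition. At that time $\varphi$ falls into the nearest QCD minimum, which changes $\xi$ by at most $\pi h/5\simeq0.014$. The quintaxion thus inherits its initial angle from inflation. By (\ref{anom}) the QCD axion has $E/N=8/3$, and the quintaxion has no anomalous coupling to photons, in agreement with the general result of \cite{ANR} for heterotic models. It causes no cosmic birefringence.

The dark energy also fixes the remaining scales. Setting $\lambda^4\simeq2\times10^{-47}\ {\rm GeV}^4$ in (\ref{lambda}), and using (\ref{Fa}), we obtain
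\begin{gather}
v\simeq5\times10^{11}\,\kappa^{-1/18}\ {\rm GeV},\qquad
v^2/M_P\simeq10^5\,\kappa^{-1/9}\ {\rm GeV},\nonumber\\
F_a\simeq3\times10^{11}\,\kappa^{-1/18}\ {\rm GeV},\qquad
m_a\simeq17\,\kappa^{1/18}\ \mu{\rm eV}.
\end{gather}
For $10^{-3}<\kappa<10^3$ the axion mass lies between 12 and $26\ \mu$eV. Unequal condensates would change it in proportion to their ratio. Such an axion makes up the dark matter for a misalignment angle of order one \cite{misalign}, and the $\mu$ term and the soft masses come out near 100~TeV. The power of $m$ in (\ref{lambda}) is set by the number of chains. If the first seven chains are replaced by six, four attached to $X_1$ and two to $X_2$, all the proofs go through with 14 and 16 in place of 16 and 18. One then finds $\lambda^4\sim m^8/M_P^4$, the numerical relation noted in \cite{AHKM}, with $m\simeq2$~TeV.

We have thus obtained dark energy, dark matter, the $\mu$ term and a solution of the strong CP problem from the model independent axion and one intermediate scale. The decay constant of the quintaxion is Planckian although $F_{MI}$ keeps its computed value, and its potential is derived with all gauge invariant operators present. The central step is the inequality (\ref{sum}), which makes the lowest harmonic the largest one. The price is a large hidden sector; we do not know the minimal number of singlets, which for $F_q\simeq M_P$ and $A\le6$ lies between 11 and 60. The vanishing of the cosmological constant and the stabilization of the moduli have been assumed, and it remains open whether a heterotic vacuum has this spectrum and this symmetry.

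\end{document}
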